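\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\edd}{\epsilon_\textrm{dd}}
\newcommand{\etadd}{\eta_\textrm{dd}}
\newcommand{\gc}{g_\textrm{c}}
\newcommand{\gd}{g_\textrm{d}}
\newcommand{\dd}{\textrm{d}}
\newcommand{\erfc}{\operatorname{erfc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact relation between the edge density and the bulk fluctuations of a dipolar superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{
The way a quantum liquid meets a wall carries information about its collective excitations~\cite{Regge}.
A density enhancement at the boundary of a uniform dipolar superfluid has recently been observed, and found to grow together with the density fluctuations of the bulk~\cite{Kalia}.
A wall is not a weak perturbation, however, and the linear response estimate used to connect the two systematically underestimates the enhancement.
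Here, we derive an exact connection within Gross-Pitaevskii theory.
A closed formula gives the bulk response function, excitation spectrum and structure factor at every wavevector from the edge profile alone, for any pair interaction.
For a planar dipolar fluid we also prove explicit bounds on the peak density and solve for the entire profile at high density, where the enhancement remains finite while its linear response estimate vanishes.
Finally, we prove that the edge loses stability before the roton gap of the bulk can close.
}

Regge argued that a peak in the static response function $\chi(k)$ should produce density oscillations at the surface of liquid helium~\cite{Regge}.
Later work has been largely numerical.
Density oscillations were found around vortices in helium~\cite{Dalfovo}, in dark solitons of nonlocal fluids~\cite{deLaire}, and at the walls of box-trapped dipolar condensates~\cite{Lu,Juhasz}, whose rim can break up into a supersolid~\cite{Roccuzzo}.

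Kalia \emph{et al.}~\cite{Kalia} have now imaged the edge of an erbium condensate and measured its bulk structure factor $S(k)$.
They derived two limiting forms of the density $n(x)$, a quadratic rise at the wall and a $1/x$ approach to the bulk value $n_0$, and obtained the peak between them numerically.
To relate edge and bulk, they followed Regge in treating the wall as a delta function perturbation,
\begin{equation}
\frac{n_\textrm{lin}(x)}{n_0}=1-\frac{\int\dd k\,\chi(k)e^{ikx}}{\int\dd k\,\chi(k)}.
\label{eq:regge}
\end{equation}
Here, we replace this estimate by an identity that keeps the full nonlinearity of the edge.

We begin with the planar model used in Ref.~\cite{Kalia}, in which the atoms occupy the axial ground state, of oscillator length $\ell_z$~\cite{Fischer,Baillie}.
We set $\hbar=m=k_\textrm{B}=1$ and measure lengths in units of $\ell_z/\sqrt2$.
With a hard wall at $x=0$, the relative density $\nu=n/n_0=\psi^2$ obeys the Gross-Pitaevskii (GP) equation
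\begin{equation}
-\tfrac12\psi''+W\psi=0\quad(x>0),\qquad W=V*\nu-\mu ,
\label{eq:gp}
\end{equation}
where $*$ denotes convolution and $\psi=0$ for $x\le0$.
The interaction has Fourier transform
\begin{equation}
\hat V(k)=\gc+\gd F(k),\qquad F(k)=1-\sqrt\pi\,|k|e^{k^2}\erfc|k|,
\label{eq:V}
\end{equation}
with $\gc=\etadd(\edd^{-1}-1)/4$, $\gd=3\etadd/4$ and $\mu=\hat V(0)=\gc+\gd$.
Here $\edd=a_\textrm{dd}/a_s>0$ is the ratio of the dipolar and scattering lengths, and $\etadd=4\sqrt{2\pi}\,a_\textrm{dd}\ell_zn_0$.
At temperature $T$, Bogoliubov theory gives~\cite{PS}
\begin{equation}
\chi(k)=\frac{1}{k^2/4+\hat V(k)},\qquad
\varepsilon(k)=\frac{|k|}{\sqrt{\chi(k)}},\qquad
S(k)=\frac{k^2}{2\varepsilon}\coth\frac{\varepsilon}{2T},
\label{eq:bulk}
\end{equation}
so that $S\approx T\chi$ for $T\gg\varepsilon$.
The bulk is stable if $1/\chi>0$ for all $k$.
By a \emph{wall state} we mean any solution of Eq.~(\ref{eq:gp}) that is positive for $x>0$, tends to $1$ at infinity, and has finite kinetic energy.

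To connect the edge to the bulk, we construct three functions from the density profile,
\begin{equation}
u(x)=\frac{\nu'}{2\nu},\qquad
A_k(x)=\int_0^x\dd y\,e^{ik(x-y)}\nu'(y),\qquad
f(k)=\int_0^\infty\dd x\,e^{-ikx}\nu'(x).
\end{equation}
Our central result is that every wall state of a stable bulk satisfies, at every $k$,
\begin{equation}
\boxed{\;\frac{|f(k)|^2}{\chi(k)}=\psi'(0)^2+\int_0^\infty\dd x\left[k\,u^2\Im A_k+k^2u\,(\nu-1)\Re A_k\right].\;}
\label{eq:main}
\end{equation}
The interaction enters only through $\chi$.
Since $f$ cannot vanish on an interval, the edge profile determines $\chi(k)$ completely, and hence $\varepsilon(k)$ and $S(k)$ at any given temperature.
Only the density and its first derivative are needed.
The formula is not specific to dipoles.
It holds for any contact term plus an even integrable pair interaction, provided $\nu'$ is integrable, which we prove in the dipolar case.
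It also extends to penetrable walls and to the Lee-Huang-Yang correction, and it has a counterpart for the three-dimensional GP equation (Methods).

The obstacle to such a formula is that the atoms reveal the mean field $W$ only where they are present, so Eq.~(\ref{eq:gp}) cannot be solved for $V$ by a Fourier transform.
The correlation function of $W'$ with $\nu'$ avoids this problem.
It is even in the separation, and for positive separations it involves only the interior of the fluid.

At $k=0$, Eq.~(\ref{eq:main}) gives $\nu\approx\mu x^2$ at the wall, and its term linear in $|k|$ fixes the amplitude of the tail $\nu\approx1+a/x$ to be $a=\gd/(\sqrt\pi\mu)$.
The two limiting forms of Ref.~\cite{Kalia} are thus the first two orders in the long-wavelength expansion of a single relation.
The $k=0$ case is a contact theorem of the kind familiar from classical liquids~\cite{Henderson}, and our bilinear argument is related to the quadratic integrals of linear radiative transfer~\cite{Frisch,Rybicki}.
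Pair potentials have been extracted from classical density profiles by machine learning~\cite{Kampa}, but we know of no earlier closed formula of this kind.

We next ask what the bulk parameters imply for the peak density $M=\sup_x\nu(x)$.
Every dipolar wall state has $M>1$.
Moreover, at any $\etadd$,
\begin{align}
M&\ge\frac{\mu-9/(8s^2)}{\mu-\tfrac12\gd\,e^{s^2/4}\erfc(s/2)}
&&\text{for any $s>0$ with }(1-\edd^{-1})\Big(\pi+\frac{6\sqrt\pi}{s}\Big)\le3,
\label{eq:floor}\\
M&<M_\infty\equiv\sqrt{\frac{1+2\edd}{1-\edd}}
&&\text{for }\edd<1 .
\label{eq:ceiling}
\end{align}
The lower bound expresses the binding of an atom in the potential well left by the dipoles missing beyond the wall.
At the experimental value $\etadd=4.2$, the choice $s=5/2$ guarantees enhancements of at least $12\%$, $15\%$ and $18\%$ in this model for $\edd=0.6$, $1$ and $1.6$.

The upper bound is optimal.
For $\edd<1$ a ground state exists at every $\etadd$.
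As $\etadd\to\infty$, its peak tends to $M_\infty$ and its profile converges in $L^2$ to
\begin{equation}
\nu_\infty(x)=1+\gd\sqrt{\frac{\gc\mu}{\pi}}\int_0^\infty\dd t\,\frac{e^{-t^2-tx}}{X(t)\,|Z(t)|^2},
\label{eq:profile}
\end{equation}
where
\begin{equation}
Z(t)=\mu+i\sqrt\pi\,\gd\,te^{-t^2}\erfc(-it),\qquad
X(p)=\exp\left[-\frac1\pi\int_0^\infty\dd t\,\frac{\arg Z(t)}{t+p}\right].
\label{eq:X}
\end{equation}
This profile depends only on $\edd$.
It jumps to $M_\infty$ at the wall and then decreases monotonically.
In the same limit $\chi=1/\hat V$, and the relation between edge and bulk takes the simple form
\begin{equation}
|f(k)|^2=\chi(k)/\chi(0),
\label{eq:power}
\end{equation}
with the jump included in $f$.
It is therefore the \emph{power spectrum} of the density gradient that equals the normalized response, whereas Eq.~(\ref{eq:regge}) makes the density itself linear in $\chi$.

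The difference can be arbitrarily large.
The enhancement predicted by Eq.~(\ref{eq:regge}) is at most $\gd\sqrt\mu/(2\sqrt\pi\gc^2)$, which vanishes as $\etadd^{-1/2}$, while the true enhancement tends to $M_\infty-1$.
The approximate proportionality between the two reported in Ref.~\cite{Kalia} therefore cannot be a general law.
We also note that $\varepsilon(k)$ is strictly increasing for $\edd<1$, although $M_\infty$ diverges as $\edd\to1$.
A large edge peak alone is thus no evidence of a roton minimum, but Eq.~(\ref{eq:main}) decides from the full profile whether there is one.

At high density the axial motion of a real gas is no longer frozen~\cite{Santos}.
The factor $M_\infty$ nevertheless survives.
For any three-dimensional Thomas-Fermi solution with $\edd<1$ and finite variation along $x$, in any axial trap, we find
\begin{equation}
\int\dd z\,n(0^+,z)^2=M_\infty^2\int\dd z\,n(\infty,z)^2 .
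\label{eq:3dcontact}
\end{equation}

Finally, we consider the modulation along the boundary seen in simulations and in the experiment~\cite{Roccuzzo,Kalia}.
Rotons soften first where the density is highest~\cite{Ronen,JonaLasinio}, which suggests that the edge should fail before the bulk.
We prove that this is always so in the planar model.
For every $\etadd$ at which the bulk has a roton instability, there is an interval of $\edd$ below the bulk threshold in which every wall state is unstable to modulation along the wall.
At high density the two thresholds scale differently:
\begin{equation}
\begin{aligned}
&\text{every wall state is unstable if}&1-\edd^{-1}&\ge16\,\etadd^{-2/3},\\
&\text{the bulk is stable if}&1-\edd^{-1}&<\sqrt6\,\etadd^{-1/2}-\tfrac32\etadd^{-1}.
\end{aligned}
\label{eq:thresholds}
\end{equation}
For $\edd\ge1$, any wall state that is still stable has $M>\etadd^{1/3}/20$.
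These constants are crude, and the two conditions in Eq.~(\ref{eq:thresholds}) overlap only for $\etadd\gtrsim10^5$, so they establish scaling within the model and do not predict the experimental threshold.

These results turn the observed link between edge and bulk into an exact one at the mean-field level.
They are entirely analytical and have not been compared with data.
For $\edd\ge1$ they apply to whichever wall states exist, since we have proved existence only for $\edd<1$.
Equation~(\ref{eq:main}) can be tested directly in a gas whose axial motion is frozen, while its three-dimensional counterpart requires an axially resolved density.
More broadly, it offers a way to measure the excitation spectrum of a condensate with unknown nonlocal interactions from a static image of its boundary.

\begin{center}\textbf{Methods}\end{center}

\paragraph{Properties of the interaction}
We write $\|\cdot\|$ for the $L^2$ norm.
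Let $\langle\cdot\rangle$ denote the average over $t>0$ with weight $2e^{-t^2}/\sqrt\pi$.
Then $F(k)=\langle t^2/(t^2+k^2)\rangle$, so $F$ decreases with $|k|$ and $k^2F$ increases.
The latter shows that $\varepsilon(k)$ is increasing when $\gc\ge0$.
Using $\langle t^2\rangle=1/2$, $\langle t^4\rangle=3/4$ and the Cauchy-Schwarz inequality,
\begin{equation}
\frac1{3+2k^2}\le F(k)\le\frac1{2k^2}.
\label{eq:F}
\end{equation}
The alternative form $F=2\int_0^\infty\dd t\,te^{-t^2-2|k|t}$ gives $|F'|\le\sqrt\pi$.
In real space $V=\gc\delta+v$, with
\begin{equation}
v(x)=\frac{\gd}{\sqrt\pi}\int_0^\infty\dd t\,te^{-t^2-t|x|},\qquad
Q(x)\equiv\int_x^\infty v=\frac{\gd}{2}e^{x^2/4}\erfc\frac x2\quad(x\ge0).
\end{equation}
The function $v$ is positive and decreases with $|x|$.
The ratio $|v'|/v$ is a mean of $t$ that is largest at $x=0$, where it equals $\sqrt\pi/2$.
Hence $D=v*\nu$ obeys $|D'|\le D$.
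The function $Q$ is convex, square integrable, and equal to $\mu a/x+O(x^{-3})$ at large $x$.
With $h=\nu-1$ for $x>0$ and $h=0$ otherwise, we have $W=V*h-Q$ for $x>0$.
We also use $\mu\ge2\gd/3$.

For any wall state and any real $\varphi\in H^1$ vanishing at the wall, Eq.~(\ref{eq:gp}) and an integration by parts give the standard identity
\begin{equation}
\int_0^\infty\left(\tfrac12\varphi'^2+W\varphi^2\right)=\tfrac12\int_0^\infty\nu\left[(\varphi/\psi)'\right]^2\ge0 .
\label{eq:pos}
\end{equation}

\paragraph{Integrability of the density gradient}
We show that $\nu'\in L^1$ for a dipolar wall state with a stable bulk.
Wiener's lemma~\cite{Wiener} states that if $j\in L^1$ and $1+\hat j$ has no real zero, then $(1+\hat j)^{-1}-1$ is the transform of an $L^1$ function.
Applying it to $1+\hat j=(k^2/4+\hat V)/(k^2/4+1)$ shows that $\chi/2$ is the transform of some $G\in L^1$.

Let $\Psi$ interpolate smoothly between $1$ for $x\le R$ and $\psi$ for $x\ge R+1$, with $\sup|\Psi-1|\to0$ as $R\to\infty$.
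Define $J=-\Psi''/2+\Psi\,V*(\Psi^2-1)$.
For $x<R$ we have $J=v*(\Psi^2-1)$, so $J'=O(v(R-x))$.
For $x>R+1$, Eq.~(\ref{eq:gp}) gives $J=\psi\,v*(\Psi^2-\nu)$, so $J'=O(v(x-R-1))+O(|\psi'|Q(x-R-1))$.
In between, $J'$ is bounded.
Since $\psi'$ and $Q$ are square integrable, $J'\in L^1\cap L^2$.
Differentiating the definition of $J$, we find that $p=\Psi'\in L^2$ solves
\begin{equation}
p=G*(J'-Bp),\qquad Bp=p\,V*(\Psi^2-1)+2\Psi\,V*(\Psi p)-2V*p .
\end{equation}
The norm of $B$ on $L^1$ and on $L^2$ is $O(\sup|\Psi-1|)$.
For large $R$ this equation is a contraction on both $L^2$ and $L^1\cap L^2$.
Its unique $L^2$ solution is therefore integrable, and so is $\nu'$.

\paragraph{Derivation of the edge-bulk relation}
Let $V$ be any contact term plus a real, even, integrable function, and let $\nu'\in L^1$.
We regard $W=V*\nu-\mu$ as a function on the whole line, so that $W'=V*\nu'$ is integrable and bounded.
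The correlation function
\begin{equation}
C(r)=\int\dd x\,W'(x+r)\,\nu'(x)
\end{equation}
is the convolution of $V$ with the autocorrelation of $\nu'$.
It is therefore even, with Fourier transform $\hat V|f|^2$.
Using only $r>0$ and substituting $y=x+r$,
\begin{equation}
\hat V|f|^2=2\int_0^\infty\dd r\,C(r)\cos kr=2\int_0^\infty\dd y\,W'(y)\Re A_k(y).
\end{equation}
The field behind the wall has now dropped out.
From $A_k'=\nu'+ikA_k$ we have $(\Re A_k)'=\nu'-k\Im A_k$ and $(\Im A_k)'=k\Re A_k$.
Since $A_k$ is bounded, $A_k(0)=0$ and $W(\infty)=0$, integration by parts gives
\begin{equation}
\hat V|f|^2=-2\int_0^\infty W\,(\nu'-k\Im A_k).
\label{eq:step}
\end{equation}
Inside the fluid, $2W=\psi''/\psi=u'+u^2$.
The first term is $-2\int\psi'\psi''=\psi'(0)^2$, because $\psi'\to0$ at infinity.
In the second we integrate $u'$ by parts.
There is no boundary term, since $u\sim1/x$ and $\Im A_k=O(x^3)$ at the wall, and $u\to0$ at infinity.
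Thus
\begin{equation}
\hat V|f|^2=\psi'(0)^2+\int_0^\infty\left(ku^2\Im A_k-k^2u\Re A_k\right).
\end{equation}
Finally, $|f|^2=\int_0^\infty(|A_k|^2)'=2\int_0^\infty\nu'\Re A_k=4\int_0^\infty u\nu\Re A_k$.
Adding $k^2|f|^2/4$ to both sides yields Eq.~(\ref{eq:main}).

The function $f$ is analytic for $\Im k<0$ and continuous up to the real axis, with $f(0)=1$.
By the reflection principle it cannot vanish on a real interval.
Equation~(\ref{eq:main}) thus fixes the continuous function $1/\chi$ on a dense set, and hence everywhere.

\paragraph{Long-wavelength limit}
At $k=0$ we obtain $\psi'(0)^2=\mu$.
The integral in Eq.~(\ref{eq:main}) is $o(k)$ by dominated convergence, so $|f|^2=\chi(k)/\chi(0)+o(k)=1+\sqrt\pi(\gd/\mu)|k|+o(k)$.
A tail $\nu-1=a/x$ with an integrable remainder gives $|f|^2=1+\pi a|k|+o(k)$, which fixes $a$.
The next order can be checked on the contact gas, where $\psi=\tanh x$ for $\hat V=1$.
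There $|f|^2=1-(2\ln2-1)k^2+O(k^4)$, and both sides of Eq.~(\ref{eq:main}) equal $1+(5/4-2\ln2)k^2+O(k^4)$.

\paragraph{Penetrable walls, quantum fluctuations and axial structure}
Suppose that Eq.~(\ref{eq:gp}) also contains a wall potential $U(x)$ vanishing at $+\infty$, and a local term such as the Lee-Huang-Yang correction.
We absorb the constant and linear parts of the latter about $\nu=1$ into the chemical potential and $V$, and call the remainder $\Lambda(\nu)$.
Equation~(\ref{eq:bulk}) still holds.
For $\nu'\in L^1$, so does Eq.~(\ref{eq:step}), now with $W=V*(\nu-1)=(u'+u^2)/2-U-\Lambda$.
The right side of Eq.~(\ref{eq:main}) therefore acquires the term
\begin{equation}
2\int\dd x\,[U+\Lambda(\nu)]\,(\nu'-k\Im A_k).
\end{equation}
For a penetrable wall, inside which $\psi$ decays exponentially with bounded $u$, all integrals start at $-\infty$ and $\psi'(0)^2$ is dropped.

In three dimensions we consider a hard wall and an axial trap $U(z)$, with $\mathbf r=(x,z)$ and $\partial_xn\in L^1\cap L^2$.
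Let $\hat V_\textrm{3D}(\mathbf k)$ be any bounded, real, even interaction.
For dipoles it is $g_s[1-\edd+3\edd k_z^2/|\mathbf k|^2]$, with $g_s=4\pi a_s$.
For $x>0$, the extended GP equation gives the mean field in terms of the density,
\begin{equation}
\Phi\equiv V_\textrm{3D}*n=\mu_\textrm{3D}+\frac{\nabla^2\sqrt n}{2\sqrt n}-U(z)-\gamma_\textrm{LHY}\,n^{3/2}.
\end{equation}
As before, $C(\mathbf r)=\int\dd^2r'\,\partial_x\Phi(\mathbf r'+\mathbf r)\,\partial_xn(\mathbf r')$ is even, and for $x>0$ it involves only the interior.
Hence, as an identity between $L^2$ Fourier transforms,
\begin{equation}
\hat V_\textrm{3D}(\mathbf k)\,\big|\widehat{\partial_xn}(\mathbf k)\big|^2=2\int_{x>0}\dd^2r\,C(\mathbf r)\cos(\mathbf k\cdot\mathbf r).
\end{equation}
This determines $\hat V_\textrm{3D}$ wherever $\widehat{\partial_xn}\neq0$.
Together with the bulk axial profile and the known trap and local term, it supplies the bulk Bogoliubov equations for all axial branches.

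\paragraph{Momentum flux and the upper bound}
We follow the momentum balance of Ref.~\cite{Kalia}, keeping the nonlocal stress in the Irving-Kirkwood form~\cite{IK}.
The kinetic stress $K=(\psi'^2-\psi\psi'')/2$ obeys $K'=-\nu W'$.
Since $v'$ is odd, the forces between pairs lying within $[0,x]$ cancel, and
\begin{equation}
\Sigma(x)\equiv\int_0^x\nu D'=\int_0^x\dd y\int_x^\infty\dd y'\,|v'(y'-y)|\,\nu(y)\nu(y')>0 .
\end{equation}
The sum $K+\gc\nu^2/2+\Sigma$ is constant.
At infinity $K\to0$ and $\Sigma\to\int_0^\infty\dd r\,r|v'(r)|=\gd/2$, so
\begin{equation}
K+\tfrac12\gc\nu^2+\Sigma=\tfrac12\mu .
\label{eq:flux}
\end{equation}
If $M>1$, it is attained at an interior point, where $K=-\psi\psi''/2\ge0$.
Hence $\gc M^2<\mu$, which is Eq.~(\ref{eq:ceiling}).

\paragraph{Lower bound}
In Eq.~(\ref{eq:pos}) we take the normalized Fang-Howard function~\cite{FH}, $\varphi^2=\rho=b^3x^2e^{-bx}/2$ for $x>0$, with $b=3/s$.
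It has kinetic energy $b^2/8$ and mean position $s$, so
\begin{equation}
\int_0^\infty\nu\,(V*\rho)\ge\mu-\frac{9}{8s^2}.
\end{equation}
For $x,r>0$ we have $\rho(x+r)\ge e^{-br}\rho(x)$.
With the Cauchy-Schwarz inequality this gives
\begin{equation}
v*\rho\ge\rho\,\frac{\gd}{\sqrt\pi}\int_0^\infty\dd t\,\frac{te^{-t^2}}{t+b}\ge\frac{\gd\,\rho}{\pi+2\sqrt\pi\,b}.
\end{equation}
The condition in Eq.~(\ref{eq:floor}) therefore ensures $V*\rho\ge0$ for $x>0$, even when $\gc<0$.
It follows that
\begin{equation}
\int_0^\infty\nu\,(V*\rho)\le M\int_0^\infty V*\rho=M\Big(\mu-\int\rho Q\Big)\le M[\mu-Q(s)],
\end{equation}
where the last step is Jensen's inequality.
Since $\mu>\gd/2\ge Q(s)$, Eq.~(\ref{eq:floor}) follows.
The values in the main text use $e^{s^2/4}\erfc(s/2)=0.3678$ at $s=5/2$.

\paragraph{Profile at high density}
Let $\gc>0$.
We first solve $V*\nu_\infty=\mu$ on $x>0$ by Wiener-Hopf factorization~\cite{Krein}.
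The function $\hat V$ continues analytically to $\Re k>0$ and tends to $\gc$ at infinity.
It has no zeros there, because it is positive for real $k$ and has a non-zero imaginary part otherwise.
Its boundary value at $k=-it$ is $Z(t)$, with $\Im Z=\sqrt\pi\gd te^{-t^2}$.
Thus $\arg Z\in(0,\pi)$ is smooth, vanishes linearly at $t=0$, and decays rapidly at infinity.
Cauchy's formula for $\ln(\hat V/\gc)$ in the variable $k^2$ gives
\begin{equation}
\ln\frac{\hat V(k)}{\gc}=\frac2\pi\int_0^\infty\dd t\,\frac{t\arg Z(t)}{t^2+k^2},
\qquad\text{that is,}\qquad
\hat V(k)X(ik)X(-ik)=\gc .
\label{eq:factor}
\end{equation}
In particular, $X(0)=1/M_\infty$.
We define $\nu_\infty$ by $f(k)=M_\infty X(ik)$, which satisfies $f(0)=1$ and Eq.~(\ref{eq:power}).

Continuing Eq.~(\ref{eq:factor}) to $k=-it$ gives $\Im X(-t+i0)=\gc\Im Z(t)/[X(t)|Z(t)|^2]$.
Since $X$ is bounded, analytic off the negative axis, and tends to $1$ at infinity,
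\begin{equation}
X(p)=1-\frac1\pi\int_0^\infty\dd t\,\frac{\Im X(-t+i0)}{t+p}.
\end{equation}
Inverting this Laplace transform gives a jump $M_\infty$ at $x=0$, followed by Eq.~(\ref{eq:profile}).
The product $\hat Vf=\gc M_\infty/X(-ik)$ is bounded and analytic for $\Im k>0$, so $V*\nu_\infty'$ vanishes for $x>0$.
Hence $V*\nu_\infty$ is constant there and equals its limit $\mu$, as required.

At finite $\etadd$, the ground state minimizes
\begin{equation}
E[\psi]=\int_0^\infty\left(\tfrac12\psi'^2+\tfrac12h\,V*h-Qh\right),\qquad\psi(0)=0 .
\end{equation}
The function $h_\infty=\nu_\infty-1$ is square integrable and solves $V*h_\infty=Q$ on $x>0$.
Up to a constant, therefore,
\begin{equation}
2E=\|\psi'\|^2+\int(h-h_\infty)\,V*(h-h_\infty),\qquad\gc\le\hat V\le\mu .
\label{eq:energy}
\end{equation}
Along a non-negative minimizing sequence, $\psi'$ and $h$ are bounded in $L^2$.
A subsequence converges locally uniformly, and weak lower semicontinuity gives a minimizer.
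It solves Eq.~(\ref{eq:gp}), is positive by uniqueness for the initial value problem, and tends to $1$ because $\psi-1\in H^1$.
It is thus a wall state.

At fixed $\edd$, the trial function $\sqrt{\nu_\infty}\min(1,\sqrt\mu\,x)$ makes Eq.~(\ref{eq:energy}) $O(\sqrt\mu)$.
The minimizer therefore has $\|\nu-\nu_\infty\|=O(\etadd^{-1/4})$.
This forces $\liminf M\ge\nu_\infty(0^+)=M_\infty$, and Eq.~(\ref{eq:ceiling}) then gives $M\to M_\infty$.

\paragraph{Size of the linear response estimate}
For $\gc>0$, the function $\chi_\textrm{c}=(k^2/4+\gc)^{-1}$ has a positive Fourier transform, and $0\le\chi_\textrm{c}-\chi\le\gd F/\gc^2$.
Using $\int\dd k\,F=\sqrt\pi$ and $\int\dd k\,\chi\ge2\pi/\sqrt\mu$,
\begin{equation}
\frac{n_\textrm{lin}}{n_0}-1\le\frac{\int\dd k\,(\chi_\textrm{c}-\chi)}{\int\dd k\,\chi}\le\frac{\gd\sqrt\mu}{2\sqrt\pi\,\gc^2}.
\end{equation}

\paragraph{Contact density in three dimensions}
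In the Thomas-Fermi approximation without the Lee-Huang-Yang term, $n\,\partial_x\Phi=0$ for $x>0$.
By finite variation we mean that $n(0^+,\cdot)\in L^2(\dd z)$ and $\int_0^\infty\dd x\,\|\partial_xn\|_{L^2(\dd z)}<\infty$.
Let $n_q(x)$ be the Fourier transform along $z$.
Then $\Phi_q=g_s[(1-\edd)n_q+3\edd(I_-+I_+)]$, where
\begin{equation}
I_-=\frac{|q|}2\int_0^x\dd y\,e^{-|q|(x-y)}n_q(y),\qquad
I_+=\frac{|q|}2\int_x^\infty\dd y\,e^{-|q|(y-x)}n_q(y).
\end{equation}
Differentiation shows that $\Re[n_q^*(I_-+I_+)']=(2\Re I_-^*I_+)'$.
The quantity $2\Re I_-^*I_+$ vanishes at the wall and tends to $|n_q(\infty)|^2/2$.
Integrating $n\,\partial_x\Phi=0$ over $x>0$ and $z$ gives
\begin{equation}
(1-\edd)\left[\|n(\infty,\cdot)\|^2-\|n(0^+,\cdot)\|^2\right]+3\edd\|n(\infty,\cdot)\|^2=0,
\end{equation}
which is Eq.~(\ref{eq:3dcontact}).
The integrals converge absolutely, because $|n_q|$ and $\int_0^\infty\dd x\,|\partial_x\Phi_q|$ are both bounded by a multiple of $|n_q(0^+)|+\int_0^\infty\dd x\,|n_q'|$, which is square integrable in $q$.

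\paragraph{Accumulation of density near the wall}
For a weight $\zeta(x)$, we define $m_j=\int_0^\infty\nu^j\zeta^2$.
We claim that for $\zeta=(1+x/L)^{-1}$ and all $L\ge1$, every dipolar wall state obeys
\begin{equation}
m_2-m_1\ge a\ln L-c .
\label{eq:log}
\end{equation}
Here and below, $c$ denotes constants that are independent of $L$ and of the state, and locally bounded in $\edd$ and $\etadd$.
Taking $L$ large shows that $M>1$.

We use Eq.~(\ref{eq:pos}) with $\varphi=\zeta\min(x,1)$, and set $\rho=\varphi^2$ for $x>0$ and $\rho=0$ otherwise.
Since $\|\varphi'\|\le c$ and $W=V*h-Q$,
\begin{equation}
\int_0^\infty h\,(V*\rho)\ge\int\rho Q-c\ge\mu a\ln L-c .
\end{equation}
Let $w=V*\rho-\mu\rho$.
The bounds $|\hat V-\mu|\le c|k|$ and $|\hat V'|\le c$, with Plancherel's theorem, give $\|w\|\le c\|\rho'\|\le c$ and $\|xw\|\le c\|\rho\|+c\|(x\rho)'\|\le c\sqrt L$.
Also, $\rho-\zeta^2$ is bounded and vanishes for $x>1$.
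On $x>0$ we can therefore write $V*\rho=\mu\zeta^2+\tilde w$ with $\|\tilde w/\zeta\|\le c$.
Young's inequality gives $\int h\tilde w\le\mu\int h^2\zeta^2+c$.
Hence $\mu\int(h+h^2)\zeta^2\ge\mu a\ln L-c$, which is Eq.~(\ref{eq:log}).

\paragraph{Instability of the edge}
Consider a modulation $\delta\psi=\psi\zeta(x)\cos qy$ along the wall.
By Eq.~(\ref{eq:pos}), its energy per unit length is, to second order,
\begin{equation}
\tfrac14\int_0^\infty\nu\,(\zeta'^2+q^2\zeta^2)+\int\frac{\dd k}{2\pi}\,\hat V\big(\sqrt{k^2+q^2}\big)\,\big|\widehat{\nu\zeta}(k)\big|^2 .
\end{equation}
The operator governing phase fluctuations, $(q^2-\partial_x^2)/2+W$, is at least $q^2/2$.
A negative value of this energy therefore implies an imaginary Bogoliubov frequency.
Suppose that $|\zeta'|\le\kappa\zeta$ and $\hat V(q)<0$.
Since $\hat V$ decreases with wavevector, stability requires $m_2\le\theta m_1$.
Together with $m_1^2\le m_0m_2$, this gives
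\begin{equation}
m_2\le\theta m_1,\qquad m_1\le\theta m_0,\qquad\theta=\frac{q^2+\kappa^2}{-4\hat V(q)} .
\label{eq:stab}
\end{equation}

For $\zeta=(1+x/L)^{-1}$ we have $\kappa=1/L$ and $m_0=L$.
Equations~(\ref{eq:log}) and (\ref{eq:stab}) show that a stable wall state can exist only if
\begin{equation}
a\ln L-c\le L\,\theta\max(\theta-1,0).
\end{equation}
At the bulk threshold we choose $q$ to be the roton wavevector, where $-4\hat V(q)=q^2$.
Then $\theta=1+(qL)^{-2}$, and the inequality fails strictly for a sufficiently large $L$.
It contains no reference to the state.
Keeping $q$ and $L$ fixed, it therefore also fails throughout an interval of $\edd$ around the threshold.

\paragraph{Scaling for $\edd\ge1$}
Here $\gc\le0$.
We set $\sigma=\gd^{1/3}$ and $\gamma=|\gc|/\sigma$, and assume $\sigma>1/2$.
We first apply Eq.~(\ref{eq:pos}) to the Fang-Howard function with $b=2\sigma$, translated to start at any $x_0\ge0$.
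Using $W\le D-\mu$ and $D(x_0+r)\le e^rD(x_0)$, we obtain $D(x_0)\ge(\mu-b^2/8)(1-1/b)^3$.
Since $D\ge0$ and $\mu\le\sigma^3$, it follows that
\begin{equation}
\mu-D\le b^2/8+3\mu/b\le2\sigma^2 .
\end{equation}
Next we integrate Eq.~(\ref{eq:flux}) against $\sigma\zeta^2$ with $\zeta^2=e^{-\sigma x}$.
Using $K=\nu''/4-2\nu W$, $\Sigma'=\nu D'$ and $\nu(0)=\nu'(0)=0$,
\begin{equation}
\frac\mu2=\frac{\sigma^3}4m_1+\frac32\sigma|\gc|\,m_2+\int_0^\infty\nu\zeta^2\left[2\sigma(\mu-D)+D'\right].
\end{equation}
Because $D'\le D$, the bracket is at most $\mu+(2\sigma-1)(\mu-D)\le5\sigma^3$.
For any $Y$ such that $m_1\le Y$ and $m_2\le\sigma Y^2$, the bound $\mu\ge2\sigma^3/3$ then gives
\begin{equation}
\tfrac13\le\tfrac{21}4Y+\tfrac32\gamma Y^2 .
\label{eq:Y}
\end{equation}

For a stable state with $\gc<0$, we use Eq.~(\ref{eq:stab}) with $\kappa=\sigma/2$, $m_0=1/\sigma$ and $q^2=\gd/|\gc|$.
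Equation~(\ref{eq:F}) gives $-4\hat V(q)\ge2|\gc|$, so we may take $Y=1/(2\gamma^2)+1/(8\gamma)$.
The right side of Eq.~(\ref{eq:Y}) then decreases with $\gamma$ and is below $0.31$ at $\gamma=4.4$.
Stability therefore requires $\gamma<4.4$.
The first condition in Eq.~(\ref{eq:thresholds}) implies both $\gamma>4.4$ and $\sigma>1/2$, and so excludes it.
The second line of Eq.~(\ref{eq:thresholds}) follows from Eq.~(\ref{eq:F}), which gives $k^2/4+\gd F\ge\sqrt{\gd/2}-3/8$.

We may also take $Y=M/\sigma$ in Eq.~(\ref{eq:Y}).
With $\gamma<4.4$ this yields $M>0.056\,\sigma>\etadd^{1/3}/20$.
For $\sigma\le1/2$ the same bound follows from $M>1$.

\end{document}
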